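\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{note}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vol}{\operatorname{vol}}

\title{Codes with Sequential Recovery over Any Alphabet:\\
A Tight Block-Length Bound and a Matching Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{The Sequential Recovery Problem.}
A code has sequential recovery with parameters $(r,t)$ if any $t$ erased symbols can be restored one after another, each from at most $r$ available symbols. Balaji, Kini and Kumar determined the largest rate of a \emph{linear} code of this kind when $r\ge3$.

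\smallskip\noindent\textbf{The Minimum Block Length.}
We prove that $n\ge k\sum_{j=0}^{t}r^{-\lceil j/2\rceil}$ for all $r,t\ge1$ and all codes of block length $n$ and dimension $k$. The code may be nonlinear, the alphabet is arbitrary, and functional repair is allowed. Binary linear codes meet this bound, rounded up, for every sufficiently large integer $k$. This determines the minimum block length exactly for all large $k$.

\smallskip\noindent\textbf{Rate-Optimal Codes.}
For $r\ge2$ and $t\ge3$, the parameters of a rate-optimal code over any alphabet are also attained by a binary linear code. For fixed $t\ge4$ we obtain rate-optimal codes of length $O(r^{3t/4}\log^3r)$, where $O(r^{5t/4+7/4})$ was known. For $3\le t\le7$ and $t=10,11$ our lengths are optimal up to a factor $O(\log^3r)$.
\end{abstract}

\section{Introduction}

In a distributed storage system, a failed node should be rebuilt from few helper nodes. When several nodes fail together, a node that has been rebuilt can help with the rest. This paper determines how much redundancy such a system needs.

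\subsection{Codes with Sequential Recovery}

Let $Q$ be an alphabet of size $q\ge2$. A code is a nonempty set $\cC\subseteq Q^n$, $n\ge1$, and its dimension is $k=\log_q|\cC|$. Fix integers $r,t\ge1$.

\begin{defn}
A \emph{check} of $\cC$ is a pair $(i,B)$ with $i\in B\subseteq[n]$ and $|B|\le r+1$ such that, on $\cC$, the symbol $c_i$ is a function of the symbols $c_j$, $j\in B\setminus\{i\}$. We call $i$ its \emph{head}. A set $E\subseteq[n]$ is \emph{sequentially recoverable} if it has an ordering $i_1,\dots,i_\ell$ with checks $(i_j,B_j)$ satisfying $B_j\cap\{i_{j+1},\dots,i_\ell\}=\emptyset$. If this holds for every $E$ with $|E|\le t$, then $\cC$ is an $(n,k,r,t)$ \emph{sequential-recovery locally recoverable (S-LR) code}.
\end{defn}

For linear codes this is the definition used in \cite{Bal}. An S-LR code has minimum distance at least $t+1$. Our lower bound also holds under the following weaker requirement, which is that of \cite{SonYue} with linearity removed.

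\begin{defn}
An $(n,k,r,t)$ \emph{functional-repair} S-LR code is a nonempty family of codes of dimension $k$ in $Q^n$ with the following property. For each member $\cC$ and each $E$ with $|E|\le t$, there is a member $\cC'$ that has the same restriction to $[n]\setminus E$ as $\cC$ and in which $E$ is sequentially recoverable.
\end{defn}

Throughout, we write
\[
\rho=\rho(r,t)=\sum_{j=1}^{t}r^{-\lceil j/2\rceil}
=\underbrace{\frac1r+\frac1r+\frac1{r^2}+\frac1{r^2}+\cdots}_{t\text{ terms}},
\qquad\text{so that}\quad (r-1)\rho<2 .
\]
We let $\nu(D,t)$ be the least number of vertices in a graph of average degree at least $D$ and girth at least $t+1$. Logarithms are to base $2$.

\subsection{An Overview of the Literature}

\paragraph{Two and Three Erasures}
Sequential recovery originates with Prakash, Lalitha and Kumar \cite{PraLalKum}, who found the optimal rate for $t=2$. For $t=2,3$, Song and Yuen \cite{SonYue} proved bounds equivalent to $n\ge k+\lceil\rho k\rceil$, allowing functional repair, and gave codes meeting them for many parameters. See also \cite{SonCaiYue}.

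\paragraph{Any Number of Erasures}
Rawat, Mazumdar and Vishwanath \cite{RawMazVis} obtained rate at least $\frac{r-1}{r+1}$ from regular graphs of large girth. The principal theorem of Balaji's thesis \cite{Bal}, published with Kini and Kumar in \cite{BKK}, states that a linear S-LR code with $r\ge3$ has rate at most $1/(1+\rho)$, and that some binary code attains this rate. The proof starts from a basis for the span of the low-weight dual codewords, and it uses $r\ge3$ when combining the resulting inequalities. It therefore covers neither nonlinear codes nor $r=2$.

\paragraph{Block Length of Rate-Optimal Codes}
For general $t$, the shortest construction of rate $1/(1+\rho)$ known to us has length $O(r^{5t/4+7/4})$ \cite{BKKncc}. Moore graphs give the shortest binary linear codes of this rate in the few cases where they exist \cite{Bal,BKK}. The possibility that nonbinary codes could be shorter is raised in \cite{BKK}.

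\subsection{Contributions and Organization}

\begin{enumerate}
\item A \textbf{lower bound on block length}, $n\ge(1+\rho)k$, for all $r,t\ge1$, all alphabets, nonlinear codes and functional repair (Theorem~\ref{thm:bound}).
\item A \textbf{matching construction} of binary linear codes with $n=k+\lceil\rho k\rceil$ for every integer $k\ge Cr\nu\log^3\nu$, where $\nu=\nu(80r,t)$ and $C$ is an absolute constant (Theorem~\ref{thm:constr}).
\item A \textbf{characterization of the parameters of rate-optimal codes} over any alphabet, for $r\ge2$ and $t\ge3$ (Theorem~\ref{thm:char}). It shows that larger alphabets do not shorten such codes, and that their dimension exceeds $\frac{r-1}2(\nu(r+1,t)-1)$. It also shows that the formula $k+\lceil\rho k\rceil$ can fail for small $k$.
\end{enumerate}
Sections~\ref{sec:bound}, \ref{sec:constr} and \ref{sec:char} present these results in turn. Section~\ref{sec:summary} gives a summary and says what remains open.

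\section{A Tight Lower Bound on Block Length}\label{sec:bound}

\begin{thm}[\textbf{Block-Length Bound}]\label{thm:bound}
Let $r,t\ge1$. Every $(n,k,r,t)$ S-LR code, and every $(n,k,r,t)$ functional-repair S-LR code, over any alphabet satisfies
\[
n\ \ge\ (1+\rho)k\ =\ k\sum_{j=0}^{t}r^{-\lceil j/2\rceil}.
\]
\end{thm}

We first extract from the code a hypergraph that takes the place of a parity-check matrix. We then bound the number of its edges.

\subsection{From a Code to a Hypergraph}

A \emph{triangular system} of $\cC$ is a sequence of $m$ checks $(i_v,B_v)$ in which no head belongs to the set $B$ of an earlier check. Extend the function in each check arbitrarily to all inputs. The resulting $m$ equations determine the $m$ distinct heads successively from the other $n-m$ symbols. They therefore have exactly $q^{n-m}$ solutions in $Q^n$. Every codeword is a solution, so
\begin{equation}\label{eq:dim}
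k\le n-m .
\end{equation}

The \emph{hypergraph} of the system has the $m$ checks as vertices and the $n$ symbols as edges, with symbol $i$ being the edge $\{v:i\in B_v\}$. Repeated edges are allowed. Every vertex has degree at most $r+1$. We call a hypergraph \emph{$t$-Hall} if any $\ell\le t$ of its edges cover at least $\ell$ vertices. This is the condition that defines combinatorial batch codes \cite{PSW}. The next lemma restates the exchange argument of Song and Yuen for minimal repair graphs \cite{SonYue}, which does not need linearity.

\begin{lem}\label{lem:hall}
Choose a triangular system of an S-LR code with $m$ as large as possible. Under functional repair, maximize over all members of the family. The hypergraph of this system is $t$-Hall.
\end{lem}

\begin{proof}
Let $|E|\le t$. Delete all checks that contain a symbol of $E$, and append the $|E|$ checks that recover $E$ sequentially. The result is triangular. Under functional repair it is a system of $\cC'$, because the retained checks avoid $E$. By maximality, at least $|E|$ checks were deleted.
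\end{proof}

\subsection{Counting the Edges}

\begin{lem}\label{lem:count}
A $t$-Hall hypergraph with $m$ vertices, $n$ edges and maximum degree at most $r+1$ satisfies $\rho(n-m)\le m$.
\end{lem}

\begin{proof}
\emph{Assigning depths.} We use Knuth's generalization of Dijkstra's algorithm \cite{Knu}. The depths it produces play the role of the layers in the staircase matrix of \cite{Bal}, but they also take account of edges of size three or more.

Initially no vertex is settled. A \emph{candidate} is a pair $(v,e)$ in which $v$ is the only unsettled vertex of the edge $e$. Its cost is $1+\sum_{u\in e\setminus\{v\}}d(u)$. While a candidate exists, choose one of least cost, settle $v$, let its depth $d(v)$ be this cost, and call $p(v)=e$ its \emph{parent edge}. Parent edges are distinct. The depths assigned never decrease, since a candidate created by settling $v$ costs more than $d(v)$.

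Let $W$ be the final set of settled vertices and $U$ its complement. A \emph{cross edge} is an edge contained in $W$ that is not a parent edge. Every cross edge $e$ satisfies
\begin{equation}\label{eq:cross}
d(v)\le1+\sum_{u\in e\setminus\{v\}}d(u)\quad\text{for all }v\in e,
\qquad\qquad \sum_{u\in e}d(u)\ge t .
\end{equation}
It suffices to check the first inequality for the last vertex $v$ of $e$ to be settled, as it has the largest depth. There it holds because $(v,e)$ was a candidate. For the second, define recursively
\[
T_v=\{v\}\cup\bigcup_{u\in p(v)\setminus\{v\}}T_u .
\]
Then $|T_v|\le d(v)$, and $T_v$ contains the parent edge of each of its vertices. So $T=\bigcup_{u\in e}T_u$ contains $|T|$ parent edges as well as $e$. The $t$-Hall condition forces $|T|\ge t$, which gives the second inequality.

\smallskip
\emph{The weight of an edge.} Put $g(d)=\sum_{i=1}^dr^{-i}$, and give $v\in W$ the weight $w(v)=g(d(v))$. Since $g$ is subadditive,
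\begin{equation}\label{eq:parent}
\sum_{u\in p(v)\setminus\{v\}}w(u)\ \ge\ g(d(v)-1)\ =\ r\,w(v)-1 .
\end{equation}
Now let $e$ be a cross edge. Its weight $\sum_{u\in e}w(u)$ is a sum of $D=\sum_{u\in e}d(u)\ge t$ powers of $1/r$. The number of these with exponent at most $i$ is
\[
\sum_{u\in e}\min\{d(u),i\}\ \ge\ \min\{D,2i\}.
\]
Indeed, the left side equals $D$ if no depth exceeds $i$. If some depth does exceed $i$, that vertex contributes $i$. By \eqref{eq:cross} the others then have total depth at least $i$, so they also contribute at least $i$. Hence, when the powers are listed by increasing exponent, the $j$th has exponent at most $\lceil j/2\rceil$. This gives
\begin{equation}\label{eq:weight}
\sum_{u\in e}w(u)\ \ge\ \rho .
\end{equation}

\emph{The count.} Let $n_1$ be the number of cross edges and $n_2$ the number of edges meeting $U$, so that $n=|W|+n_1+n_2$. Each $u\in W$ lies on at most $r$ edges other than $p(u)$. By \eqref{eq:parent} and \eqref{eq:weight},
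\begin{equation}\label{eq:double}
r\sum_{u\in W}w(u)\ \ge\ \sum_{v\in W}\ \sum_{u\in p(v)\setminus\{v\}}w(u)+\sum_{e\text{ cross}}\ \sum_{u\in e}w(u)
\ \ge\ r\sum_{v\in W}w(v)-|W|+\rho n_1 .
\end{equation}
Thus $\rho n_1\le|W|$. No candidate remains, so an edge meeting $U$ does so in at least two vertices. Hence $n_2\le(r+1)|U|/2$, and
\begin{equation}\label{eq:final}
\rho(n-m)=\rho n_1+\rho(n_2-|U|)\le|W|+\frac{(r-1)\rho}{2}|U|\le m .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Take the system of Lemma~\ref{lem:hall}. Lemma~\ref{lem:count} and \eqref{eq:dim} give $n=(n-m)+m\ge(1+\rho)(n-m)\ge(1+\rho)k$.
\end{proof}

\paragraph{Conditions for equality in Lemma~\ref{lem:count}}
Let $r,t\ge2$ and suppose that $\rho(n-m)=m$. Since $(r-1)\rho<2$, \eqref{eq:final} forces $U=\emptyset$. By \eqref{eq:double}, every vertex has degree exactly $r+1$, and \eqref{eq:parent} and \eqref{eq:weight} are equalities. We have $g(d)+g(d')>g(d+d')$ for $d,d'\ge1$, so every parent edge has at most two vertices. The weight of a cross edge consists of exactly the $t$ terms of $\rho$. So a cross edge has exactly two vertices, of depths $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$.

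\section{A Matching Construction for Every Large Dimension}\label{sec:constr}

Repetition codes (for $r=1$) and products of single-parity-check codes on disjoint blocks (for $t=1$) have $n=k+\lceil\rho k\rceil$ for every $k$. We turn to the other cases.

\begin{thm}[\textbf{Matching Construction}]\label{thm:constr}
There is an absolute constant $C$ with the following property. Let $r,t\ge2$ and $\nu=\nu(80r,t)$, and let $k\ge Cr\nu\log^3\nu$ be an integer. Then, over every alphabet, the least block length of an S-LR code with parameters $(r,t)$ and dimension $k$ is exactly
\[
k+\lceil\rho k\rceil .
\]
It is attained by a binary linear code.
\end{thm}

We use the graph codes of \cite{RawMazVis,Bal}.

\begin{lem}\label{lem:graphcode}
Let $\cG$ be a graph of girth at least $t+1$ with $n$ edges, a vertex $\infty$, and $m\le n$ other vertices, each of degree at most $r+1$. Then there is an $(n,n-m,r,t)$ S-LR code over every alphabet, and a binary linear one.
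\end{lem}

\begin{proof}
Orient the edges and put a symbol of $\mathbb Z_q$ on each. Require inflow to equal outflow at every vertex other than $\infty$. There are at least $q^{n-m}$ solutions. Keep $q^{n-m}$ of them, forming a subspace if $q=2$. A nonempty set of at most $t$ erased edges is a forest, so it has a leaf other than $\infty$. The equation at that leaf recovers one erased edge, and we repeat.
\end{proof}

The tree-like shape of our graph, and the idea of inheriting girth from an auxiliary graph, come from \cite{Bal,BKKncc}. There a whole base graph is copied once for each auxiliary vertex. Here we scatter far fewer trees over the auxiliary graph at random, and correct the irregularities with a flow. This shortens the code and lets us prescribe its length exactly. Steps 1--5 below prove Theorem~\ref{thm:constr}.

\subsection{Step 1: The Trees and the Free Vertices}

Put $h=\lfloor t/2\rfloor$ and $M_0=1+r+\dots+r^{h-1}$. Set $M=M_0$ for $t$ even, and $M=M_0+r^h/(r+1)$ for $t$ odd. Then $\rho=2M/r^h$ and $\rho=(r+1)M/r^{h+1}$ respectively. Using $(r-1)M_0+1=r^h$, we get in both cases
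\[
\frac2\rho=r-1+\frac1M,\qquad \frac\rho M\ge r^{-h}.
\]
Let $m=\lceil\rho k\rceil$. Let $a$ be the largest integer with $a\le m/M$ and $a\equiv(r+1)m\pmod2$. The integer $2k-(r-1)m$ meets both conditions. Hence
\begin{equation}\label{eq:a}
a\ge2k-(r-1)m,\qquad 0\le m-aM<2M,\qquad ar^h\ge k-2r^h .
\end{equation}

We will build a graph $\cG$ of girth at least $t+1$ with a vertex $\infty$ of degree $a$ and $m$ other vertices of degree $r+1$. By \eqref{eq:a} it has $((r+1)m+a)/2\ge k+m$ edges. Once the surplus edges are deleted, Lemma~\ref{lem:graphcode} gives the codes, and Theorem~\ref{thm:bound} shows that they are shortest.

Take $a$ complete $r$-ary trees with $h$ levels, and join their top vertices to $\infty$. Each tree has $M_0$ vertices and $r^{h-1}$ leaves; if $h=1$, the top vertex is the leaf. Add $b=m-aM_0$ \emph{free vertices}. Each leaf still needs $r$ edges and each free vertex needs $r+1$. We call these missing half-edges \emph{slots}. Their number is $ar^h+(r+1)b=(r+1)m-a-2a(M_0-1)$, which is even.

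Let $(a_X,a_Y)=(\lceil a/2\rceil,\lfloor a/2\rfloor)$ for $t$ even, and $(a_X,a_Y)=(0,a)$ for $t$ odd. Put
\[
J=(a_X-a_Y)r^h+(r+1)b .
\]
Then $J$ is even and $0\le J<8r^h$. For $t$ even, the upper bound follows from $b<2M=\rho r^h<2r^h/(r-1)$. For $t$ odd, $J=(r+1)(m-aM)<2\rho r^{h+1}<8r^h$.

\subsection{Step 2: The Auxiliary Graph}

Put $L=\log(2\nu)$. For a set $S$ of vertices, $\vol(S)$ is the sum of their degrees.

\begin{lem}\label{lem:aux}
There is a bipartite graph $\cA$ with girth at least $t+1$, minimum degree at least $20r$, at most $2\nu$ vertices and at most $80r\nu$ edges, in which every set $S$ of at most half of the vertices is left by at least $\vol(S)/(4L)$ edges.
\end{lem}

The proof is in Appendix~\ref{app:aux}. Let $X,Y$ be the sides of $\cA$ and $\eta$ its number of edges. Non-backtracking walks of length $h$ from one vertex have distinct ends, all on one side. Therefore
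\begin{equation}\label{eq:X}
\eta\ge|X|\ge(19r)^h>8r^h>J .
\end{equation}
Let $\theta$ be an even integer within $1$ of $a_Yr^h/\eta$. By \eqref{eq:a} and \eqref{eq:X}, $\theta\ge k/(2\eta)-2$. So by choosing $C$ we may assume that $\theta/L^3$ exceeds any given absolute constant.

\subsection{Step 3: Placing the Vertices on the Auxiliary Graph}

We place every vertex of $\cG$ other than $\infty$ at a vertex of $\cA$. The leaves of $a_X$ trees will fall in $X$, and those of the other $a_Y$ trees in $Y$.

The trees are placed independently. Give the top vertex a uniformly random edge of $\cA$ as its \emph{entry edge}. Place it at the end of this edge that will send the leaves to the required side. If a non-leaf vertex has been placed at $x$, choose a uniformly random ordered list of $r$ distinct edges at $x$ other than its entry edge. These are the entry edges of its children, which are placed at their other ends.

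By induction on the level, the entry edge of each tree vertex is uniformly distributed: a given edge at $x$ is used with probability $\frac{\deg x-1}{\eta}\cdot\frac1{\deg x-1}=\frac1\eta$. By the girth of $\cA$, the leaves of one tree have distinct places. So the number $\ell_x$ of leaves at $x\in X$ is binomial with mean $a_Xr^{h-1}\deg(x)/\eta$. The number $\ell_{x,f}$ of these with entry edge $f$ is binomial with mean $a_Xr^{h-1}/\eta\le(\theta+2)/r$. The same holds on $Y$, with $a_Y$ in place of $a_X$.

By Chernoff's bound, a binomial variable of mean at most $\mu$ deviates from its mean by at least $\lambda$, where $\lambda\le\mu$, with probability at most $2\exp(-\lambda^2/(3\mu))$. Apply this to $\ell_x$ with $\mu=2\theta\deg(x)/r$ and $\lambda=\theta\deg(x)/(16Lr)$, and to $\ell_{x,f}$ with $\mu=\theta$ and $\lambda=\theta/4$. Each of the conditions
\[
r\,|\ell_x-\mathbb E\ell_x|\le\frac{\theta\deg x}{16L},\qquad \ell_{x,f}\le\theta
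\]
then fails with probability at most $2\exp(-\theta/(77L^2))$. There are at most $(2\nu)^2=4^L$ conditions, so we can fix a placement that satisfies all of them.

Place the $b$ free vertices on $X$, so that the number at $x$ is within $1$ of $b\deg(x)/\eta$. Let $s_x$ be the number of slots at $x$. By the definitions of $J$ and $\theta$, and since $J\le\eta$,
\[
|s_x-\theta\deg x|\le\frac{\theta\deg x}{16L}+2\deg x+r+1 .
\]
As $\theta/L$ is large, we get
\begin{equation}\label{eq:slots}
|s_x-\theta\deg x|\le\frac{\theta\deg x}{8L},\qquad s_x\ge10r\theta ,
\end{equation}
and this remains true if $s_x$ is reduced by $2$.

There are exactly $J$ more slots on $X$ than on $Y$. Choose $J/2$ distinct vertices $x\in X$, as \eqref{eq:X} permits. By \eqref{eq:slots}, more than $\theta$ vertices with slots are placed at each such $x$. So two of them do not share an entry edge. Join these two by a \emph{pair edge}, using one slot of each, and update $s_x$. The two sides now have equally many slots, and \eqref{eq:slots} still holds.

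The two ends of a pair edge form a \emph{group}. Every other vertex with slots is a group by itself. The slots and entry edges of a group number at most $2r$ in total, and its entry edges are distinct.

\subsection{Step 4: Joining the Slots}

We first find integers $n_f$, one for each edge $f$ of $\cA$, with
\begin{equation}\label{eq:flow}
\frac\theta2\le n_f\le\frac{3\theta}2,\qquad \sum_{f\ni x}n_f=s_x\quad\text{for all }x .
\end{equation}
Set $\sigma(x)=s_x-\theta\deg x$ on $X$ and $\sigma(x)=\theta\deg x-s_x$ on $Y$. These numbers sum to zero. By \eqref{eq:slots} and Lemma~\ref{lem:aux}, $|\sum_{x\in S}\sigma(x)|$ is at most $\theta/2$ times the number of edges leaving $S$, whenever $S$ has at most half of the vertices. Taking complements, this holds for all $S$. By the max-flow min-cut theorem, there is an integer flow with net outflow $\sigma(x)$ at each $x$ and absolute value at most $\theta/2$ on each edge. Let $n_f$ be $\theta$ plus the flow along $f$ from $X$ to $Y$. This gives \eqref{eq:flow}.

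Next, label the slots at each $x$ by edges of $\cA$ at $x$, using $f$ exactly $n_f$ times. Regard the entry edges of a group as further, fixed labels of that group. Choose the labelling that minimizes the number of pairs of equal labels within a group.

We claim that there is no such pair. Otherwise, a slot of some group $I$ has a label $f$ that occurs again in $I$. At most $2r\cdot3\theta/2=3r\theta$ slots at $x$ carry a label that occurs in $I$. At most $3\theta/2+\theta$ groups at $x$ have the label $f$, and they contain at most $5r\theta$ slots. Since $s_x\ge10r\theta$, some slot at $x$ is of neither kind. Exchanging the labels of the two slots removes an equal pair and creates none, a contradiction.

Finally, for each edge $f=xy$ of $\cA$, match the $n_f$ slots labelled $f$ at $x$ with the $n_f$ slots labelled $f$ at $y$. Each matched pair of slots becomes an edge. This completes $\cG$, with the required degrees.

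\subsection{Step 5: Meeting the Girth Requirement}

Map each tree edge to the entry edge of its lower end, and each edge from Step 4 to its label. The mapped edges at any one vertex have distinct images, and so do those at the two ends of a pair edge taken together. Consider a cycle of $\cG$ that avoids $\infty$, counting two parallel edges as a cycle. The pair edges form a matching. Omitting them and mapping the other edges gives a closed walk in $\cA$ of positive length that never backtracks. This walk contains a cycle of $\cA$, so the original cycle has length at least $t+1$.

A cycle through $\infty$ begins with $h$ edges leading down to a leaf of one tree, and ends with $h$ edges leading up from a leaf of another. Its length is at least $2h+1$, which suffices for $t$ even. For $t$ odd, all leaves are placed in $Y$ and all pair edges in $X$, so no two leaves are adjacent. The length is then at least $2h+2=t+1$. This proves Theorem~\ref{thm:constr}.\qed

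\section{Characterizing Rate-Optimal Codes}\label{sec:char}

An S-LR code is \emph{rate-optimal} if $n=(1+\rho)k$. For binary linear codes with $r\ge3$, it is shown in \cite{Bal} that such a code comes from a graph of girth at least $t+1$. We show that the girth requirement cannot be avoided over any alphabet.

\begin{thm}[\textbf{Rate-Optimal Parameters}]\label{thm:char}
Let $r\ge2$, $t\ge3$ and $n=(1+\rho)k$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is an $(n,k,r,t)$ S-LR code over some alphabet.
\item[(b)] There is a graph of girth at least $t+1$ with $n$ edges and $n-k+1$ vertices, in which one vertex has degree at least $r+1$ and all others have degree $r+1$.
\item[(c)] There is a binary linear $(n,k,r,t)$ S-LR code.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:graphcode} gives (b)$\Rightarrow$(c), and (c)$\Rightarrow$(a) is trivial. Let $\cC$ be as in (a). Equality holds throughout the proof of Theorem~\ref{thm:bound}, so the largest triangular systems have $m=n-k$ checks. Consequently \emph{every} triangular system with $m$ checks has $\cC$ as its full solution set, and satisfies the conditions for equality in Lemma~\ref{lem:count}. In particular, no symbol lies in three of its checks.

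Fix one such system. Turn its hypergraph into a graph $\cG$ by adding $\infty$ as the second end of every one-vertex edge. For $v\ne\infty$, $B_v$ is the set of the $r+1$ edges at $v$. The parent edges form a spanning tree rooted at $\infty$, in which $v$ has depth $d(v)$. The set $T_v$ consists of the vertices other than $\infty$ on the tree path from $v$ to $\infty$.

\smallskip
\emph{1. Every edge lies on a cycle of length $t+1$ through $\infty$.}
For a cross edge $uv$, the proof of \eqref{eq:cross} gave $|T_u\cup T_v|\ge t$, while $|T_u|+|T_v|=t$. So the two tree paths meet only at $\infty$, and with $uv$ they form such a cycle. A childless vertex lies on a cross edge, so these cycles also cover all parent edges.

It follows that $\cG$ has no parallel edges. Two edges between $v$ and $\infty$ would violate the $t$-Hall condition directly. Suppose that $f,f'$ both join $u$ and $v$, neither being $\infty$. The cycle through $f$ contains a path of $\ell\le\lfloor t/2\rfloor$ edges from one of $u,v$ to $\infty$ that avoids the other. With $f$ and $f'$, this gives $\ell+2\le t$ edges covering only $\ell+1$ checks, a contradiction.

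\smallskip
\emph{2. For every $v\ne\infty$ and $f\in B_v$, the pair $(f,B_v)$ is a check of $\cC$.}
By part 1 there is a path $v=v_0,v_1,\dots,v_\ell=\infty$ with edges $f=f_1,f_2,\dots,f_\ell$ and $\ell\le t$. We use induction on $\ell$. By the induction hypothesis, $(f_{i+1},B_{v_i})$ is a check for $1\le i<\ell$. Remove the checks $v_1,\dots,v_{\ell-1}$ from the system and append these new checks in order. The result is a triangular system with $m$ checks, so its solution set is $\cC$.

Suppose that codewords $c,c'$ agree on $B_v\setminus\{f\}$ and differ at $f$. In $c$, replace $c_f$ by $c'_f$, and then recompute the symbols $f_2,\dots,f_\ell$ in turn from the appended equations. The new word agrees with $c'$ on $B_v$, and with $c$ on all checks off the path. It therefore solves every equation, so it is a codeword. Its distance from $c$ is between $1$ and $t$, a contradiction.

\smallskip
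\emph{3. The girth of $\cG$ is at least $t+1$.}
Suppose that $Z$ is a cycle of length at most $t$. By part 1 it has at least three vertices. Sequential recovery of its edges supplies a check $(e,R)$ such that $e$ is the only edge of $Z$ in $R$. All vertices of $Z$ lie in one component $K$ of $\cG-R$. If $\infty\in K$, put $z=\infty$. Otherwise let $z$ be a vertex of $Z$ that is not an end of $e$.

Choose a spanning tree of $K$ rooted at $z$; it uses no edge of $R$. Since $\cG$ is connected, we can also choose a spanning forest of $\cG$ whose roots are $\infty$ and the vertices of $K$. Using part 2, list the following checks:
\begin{enumerate}
\item[(i)] the sets $B_v$ for $v\notin K\cup\{\infty\}$, children before parents, each headed by the forest edge from $v$ to its parent;
\item[(ii)] the check $(e,R)$;
\item[(iii)] the sets $B_v$ for $v\in K\setminus\{z\}$, children before parents, each headed by the edge from $v$ to its parent in the tree of $K$.
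\end{enumerate}
This list is triangular. Within (i) and within (iii), this follows from the order. The heads in (ii) and (iii) have both ends in $K$, so they do not occur in (i). The heads in (iii) are not in $R$.

If $z=\infty$, the list has $m+1$ checks, contrary to maximality. Otherwise it has $m$ checks, and $e$ lies in three of them, namely $R$ and the checks at its two ends. This is again a contradiction.

\smallskip
\emph{4. The degree of $\infty$ is at least $r+1$.}
We argue as in \cite[Chapter 4]{Bal}. Every childless vertex lies on a cross edge, so the largest depth is $\lceil t/2\rceil$. A vertex $v$ of this depth is childless, and has $r+1$ neighbours of depth between $1$ and $\lfloor t/2\rfloor$. If the tree paths from two of them to $\infty$ had the same last edge, there would be a cycle through $v$ of length at most $2(\lfloor t/2\rfloor-1)+2\le t$. Hence there are at least $r+1$ edges at $\infty$, and (b) holds.
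\end{proof}

\begin{note}
The hypothesis $t\ge3$ is needed. For $t=2$ and $r\ge2$, an $[r+2,r]$ MDS code is rate-optimal \cite{Bal}, and no binary code has its parameters.
\end{note}

\subsection{The Shortest Rate-Optimal Codes}

Let $k^*(r,t)$ be the least dimension of a rate-optimal code over any alphabet. For $r\ge2$, the block length of such a code is less than $3k^*(r,t)$.

\begin{cor}\label{cor:short}
For $r\ge2$ and $t\ge3$,
\[
\frac{r-1}{2}\bigl(\nu(r+1,t)-1\bigr)\ <\ k^*(r,t)\ \le\ (C+1)\,r\,\nu(80r,t)\log^3\nu(80r,t).
\]
For fixed $t\ge4$, $k^*(r,t)=O(r^{3t/4}\log^3r)$. For $t\in\{3,4,5,6,7,10,11\}$, $k^*(r,t)$ lies between $\Omega(r^{\lfloor t/2\rfloor+1})$ and $O(r^{\lfloor t/2\rfloor+1}\log^3r)$. These upper estimates also hold for the threshold in Theorem~\ref{thm:constr}.
\end{cor}

\begin{proof}
The graph of Theorem~\ref{thm:char}(b) has $\rho k+1$ vertices, and $\rho<2/(r-1)$. This gives the lower bound. For the upper bound, apply Theorem~\ref{thm:constr} to the first multiple $k$ of $r^{h+1}$ that meets the threshold. Then $\rho k$ is an integer, and $r^{h+1}\le r\nu(80r,t)$ by \eqref{eq:X}.

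For every odd $\kappa\ge1$ and prime power $p$, there is a $p$-regular graph of girth at least $\kappa+5$ with at most $2p^{\kappa-\lfloor(\kappa+2)/4\rfloor+1}$ vertices \cite{LUW}. Taking $\kappa=2h-3$ gives $\nu(80r,t)=O(r^{3t/4-1})$. Complete bipartite graphs and the incidence graphs of generalized polygons give $(p+1)$-regular graphs of girth $2h+2$ with $O(p^h)$ vertices for $h=1,2,3,5$ \cite{ExoJaj}. Finally, the graph of Theorem~\ref{thm:char}(b) has more than $r^h$ vertices by the Moore bound.
\end{proof}

\begin{cor}\label{cor:plane}
Let $r\ge2$, $t=5$ and $k=r^3$. The length $k+\lceil\rho k\rceil=(r+1)(r^2+r+1)$ is attained by an S-LR code over some alphabet if and only if there is a projective plane of order $r$.
\end{cor}

\begin{proof}
Here Theorem~\ref{thm:char}(b) asks for an $(r+1)$-regular graph of girth at least $6$ with $2(r^2+r+1)$ vertices. These are exactly the incidence graphs of projective planes of order $r$ \cite{ExoJaj}.
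\end{proof}

There is no projective plane of order $6$. So the formula of Theorem~\ref{thm:constr} fails at $(k,r,t)=(216,6,5)$, and some lower limit on $k$ is necessary.

\section{Summary}\label{sec:summary}

The rate bound of \cite{Bal,BKK} holds for every locality, every alphabet, nonlinear codes and functional repair. For all $r,t$ and all sufficiently large $k$, the minimum block length is exactly $\bigl\lceil k\sum_{j=0}^tr^{-\lceil j/2\rceil}\bigr\rceil$, and binary linear codes attain it. For $r\ge2$ and $t\ge3$, the parameters of rate-optimal codes do not depend on the alphabet.

We have not determined the minimum block length below the threshold of Theorem~\ref{thm:constr}. By Corollary~\ref{cor:plane}, a complete answer there would decide which projective planes exist. The two sides of Corollary~\ref{cor:short} still differ by a polylogarithmic factor and by a constant factor in the degree, and our construction is probabilistic.

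\appendix
\section{Proof of Lemma~\ref{lem:aux}}\label{app:aux}

We use the standard method of passing to a densest subgraph to obtain expansion; compare \cite{KomSze}. Take a graph of girth at least $t+1$ with $\nu$ vertices and exactly $40r\nu$ edges. Its bipartite double cover has $2\nu$ vertices, $80r\nu$ edges and girth at least $t+1$. Put $\alpha=1/L$, so that $(2\nu)^\alpha=2$. Choose a nonempty subgraph $\cA$ of the cover, with $N$ vertices and $\eta$ edges, that maximizes $\gamma=\eta/N^{1+\alpha}$. Comparison with the whole cover gives $\gamma\ge20r$.

Deleting one vertex leaves at most $\gamma(N-1)^{1+\alpha}\le\eta-\gamma N^\alpha$ edges. Hence every degree is at least $20r$.

Now let $1\le|S|\le N/2$. Let $e(S)$ be the number of edges inside $S$ and $\partial(S)$ the number leaving it. By maximality,
\[
\partial(S)\ \ge\ \gamma N^{1+\alpha}-\gamma|S|^{1+\alpha}-\gamma(N-|S|)N^\alpha
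\ \ge\ (2^\alpha-1)\gamma|S|^{1+\alpha}\ \ge\ \frac{\ln2}{L}\,e(S).
\]
Therefore $\vol(S)=2e(S)+\partial(S)\le(1+2L/\ln2)\,\partial(S)\le4L\,\partial(S)$.\qed

\end{document}
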